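\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\ov{\overline}

\begin{document}

\begin{center}\LARGE
  A short proof of the extension theorem\\
  at orbit crossings in the double averaged\\
  restricted 3-body problem
\end{center}
\bigskip

\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
  We consider the double averaged equations for an asteroid whose
  trajectory crosses that of a planet. Gronchi and Tardioli \cite{GT13}
  proved that the vector field on either side of the crossing set has a
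  Lipschitz-continuous extension across it, and computed the difference of
  the two extensions. We give a short, self-contained proof of their theorem
  which requires no estimate of singular integrals. By integrating over the
  level curves of the distance between the two bodies, we write the averaged
  perturbing function exactly in terms of analytic functions and of the
  absolute value of the signed orbit distance. The theorem follows by
  differentiating this identity. The identity also shows that the two
  extensions are of class $C^1$, and that each one-sided vector field can be
  continued analytically.
\end{abstract}

\section{Introduction}

The long term behavior of a near-Earth asteroid is commonly described by
averaging its equations of motion over its own mean anomaly and that of the
perturbing planet. In the course of this secular evolution the two
trajectories may intersect. The domain of the average then contains a
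collision, and the integrals defining the vector field are not absolutely
convergent. To continue a solution we need to know how the field behaves on
the two sides of the set of crossing configurations.

After the study of close orbits by Lidov and Ziglin \cite{LZ74}, averaging on
crossing orbits was developed in \cite{GM98} for circular coplanar planetary
orbits, and in \cite{G02} for eccentric and inclined ones. Gronchi and
Tardioli \cite[Theorem 4.2]{GT13} proved that each one-sided field has a
Lipschitz-continuous extension, and expressed the difference of the two
extensions through the signed orbit distance $\tilde d_h$ of Gronchi and
Tommei \cite{GT07}. Their proof replaces the squared distance $d^2$ between
the bodies with its quadratic Taylor polynomial $\delta_h^2$ at the minimum
point. Most of the work consists in bounding the second derivatives of the
average of $1/d-1/\delta_h$, term by term, and some terms are bounded only
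thanks to cancellations. Mar\`o and Gronchi \cite{MG18} extended the result
to mean motion resonances using the same estimates, and the same splitting is
applied in \cite{FGS22}. We know of no other proof.

In this paper we do not approximate $d$. We use it as the variable of
integration, so that the singular part of the average becomes the integral of
an analytic function of one variable, with lower limit $|\tilde d_h|$. This
gives
\[
\int_{\T^2}\frac{d\ell\,d\ell'}{d} =
F-\frac{2\pi}{\sqrt{\det\calA_h}}\,|\tilde d_h| + B\,|\tilde d_h|^3\,,
\]
where $F$, $B$ are analytic functions of the orbital elements and $\calA_h$
is half the Hessian matrix of $d^2$ at the minimum point. Since
$x\mapsto|x|^3$ is of class $C^2$, the theorem can be read off from this
formula. The tools are Taylor's formula, the implicit function theorem and
polar coordinates.

The ingredients are known; our contribution is to combine them for this
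problem. The use of polar coordinates at the minimum point comes from
\cite{GT13}, where odd terms are also cancelled by the angular integration.
Lemma~\ref{l:area} is a radial version of Morse's lemma, together with the
classical fact that the area enclosed by a level curve near a non-degenerate
minimum is analytic in the level; its parity argument is familiar from the
study of the period function of a planar center (for this subject see
\cite{CJ89}). Integration over level sets is the Gelfand--Leray method, see
\cite{AGV}. Finally, near a crossing the average is a single layer potential,
and the jump of its derivatives is an instance of the classical jump relation
\cite{Kellogg}; for layer potentials in the plane, a coordinate making the
squared distance an exact sum of squares is used e.g.\ in \cite{Zhou}. No
result of these works is assumed below.

Sections~\ref{s:dist} and \ref{s:aver} recall the signed orbit distance and
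the averaged equations. Section~\ref{s:sing} contains the proof of the
theorem. In Section~\ref{s:cons} we collect some further consequences of the
method.

\section{The signed orbit distance}
\label{s:dist}

Let $\calE=(E,E')\in\R^{10}$ be the elements of two confocal elliptic
trajectories, those of the asteroid and of the planet, and let
$V=(\ell,\ell')\in\T^2=(\R/2\pi\mathbb{Z})^2$ be the mean anomalies. We
denote the positions of the bodies by $\calX(E,\ell)$, $\calX'(E',\ell')$ and
set
\[
\Delta(\calE,V)=\calX-\calX'\,,\hskip 1cm d(\calE,V)=|\Delta(\calE,V)|\ .
\]
The elements are taken where they are regular coordinates, so that $\Delta$
and $d^2$ are real analytic.

As in \cite{GT13}, we fix a \emph{non-degenerate crossing configuration
$\calE_c$ with one crossing point}. Thus $d(\calE_c,\cdot)$ vanishes at
exactly one point $V_c$, and the Hessian matrix of $d^2(\calE_c,\cdot)$ at
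$V_c$ is non-singular. (In \cite{GT13} the other critical points are assumed
non-degenerate too; we do not need this.) Throughout, $\calW$ is an open ball
centered at $\calE_c$, which we shall shrink finitely many times.

By the implicit function theorem, for $\calE\in\calW$ the function
$d^2(\calE,\cdot)$ has a unique critical point $V_h=V_h(\calE)$ near $V_c$,
and $V_h$ is analytic in $\calE$. We put
\[
\Delta_h=\Delta(\calE,V_h)\,,\qquad d_h=|\Delta_h|\,,\qquad
\calA_h=\frac12\,\frac{\partial^2 d^2}{\partial V^2}(\calE,V_h)\,,
\]
and write $\tau_h$, $\tau_h'$ for the tangent vectors
$\partial\calX/\partial\ell$, $\partial\calX'/\partial\ell'$ at $V_h$. At
$\calE_c$ we have $\Delta_h=0$, so that $\calA_h$ is the Gram matrix of
$\tau_h$, $-\tau_h'$. Since it is non-singular, we can assume that $\calA_h$
is positive definite and $\tau_h\times\tau_h'\neq0$ in $\calW$. Following
\cite{GT07}, we define the distance with sign
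\[
\tilde d_h=N_h\cdot\Delta_h\,,\hskip 1cm
N_h=\frac{\tau_h\times\tau_h'}{|\tau_h\times\tau_h'|}\,,
\]
which is analytic in $\calW$. Because $V_h$ is a critical point, $\Delta_h$
is orthogonal to $\tau_h$ and $\tau_h'$. Hence $\Delta_h=\tilde d_hN_h$ and
$|\tilde d_h|=d_h$. Moreover, $N_h$ is orthogonal to $\tau_h$, to $\tau_h'$
and to its own derivatives, so that for each component $y$ of $\calE$ the
chain rule gives
\begin{equation}
\frac{\partial\tilde d_h}{\partial y}=
N_h\cdot\frac{\partial\Delta}{\partial y}(\calE,V_h)\ .
\label{derdh}
\end{equation}
We introduce the sets
\[
\Sigma=\calW\cap\{\tilde d_h=0\}\,,\hskip 1cm
\calW^\pm=\calW\cap\{\pm\tilde d_h>0\}\ .
\]
If $\calW$ is small, by compactness any zero of $d(\calE,\cdot)$ is close to
$V_c$. It is a critical point of $d^2$, hence it equals $V_h$. Therefore
$d>0$ on $\calW^\pm\times\T^2$.

\section{The averaged equations}
\label{s:aver}

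Let $k$ be Gauss' constant and $\mu$ the mass of the planet in solar masses.
The perturbing function is
\[
R=\mu k^2\Bigl(\frac1d-\frac{\calX\cdot\calX'}{|\calX'|^3}\Bigr)\ .
\]
We use Delaunay's elements $E=(L,G,Z,g,z)$ for the asteroid, and a bar for
the average over $V\in\T^2$. In the averaged problem $L$ is constant, while
$Y=(G,Z,g,z)$ evolves according to
\begin{equation}
\dot G=\ov{\frac{\partial R}{\partial g}}\,,\qquad
\dot Z=\ov{\frac{\partial R}{\partial z}}\,,\qquad
\dot g=-\ov{\frac{\partial R}{\partial G}}\,,\qquad
\dot z=-\ov{\frac{\partial R}{\partial Z}}\ .
\label{avereq}
\end{equation}
Along a Keplerian orbit $\calX'/|\calX'|^3$ is a constant multiple of
$\partial^2\calX'/\partial\ell'^2$, so that the second term of $R$ has zero
average. On $\calW^\pm$ we can differentiate under the integral sign, because
$d>0$. Thus, for each component $y$ of $E$,
\begin{equation}
\ov{\frac{\partial R}{\partial y}}=
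\frac{\mu k^2}{4\pi^2}\,\frac{\partial U}{\partial y}
\quad\mbox{on }\calW^+\cup\calW^-\,,\qquad\mbox{where}\quad
U(\calE)=\int_{\T^2}\frac{dV}{d}\ .
\label{defU}
\end{equation}

\section{Separation of the singular term}
\label{s:sing}

In this section we write $s=\tilde d_h(\calE)$ and
$u_\theta=(\cos\theta,\sin\theta)$. We use the following standard fact: if
$f(p,x)$ is analytic in a neighborhood of $\{p_0\}\times K$, with $K$
compact, then $\int_Kf(p,x)\,dx$ is analytic near $p_0$. (Indeed, $f$ extends
holomorphically to complex $p$ near $p_0$, uniformly for $x\in K$.)

First we describe the level curves of $d$ around $V_h$ and the area they
enclose.

\begin{lemma}
\label{l:area}
There exist $\varepsilon>0$, a ball $\calW$ and an analytic function
$\varrho(\calE,\sigma,\theta)$, defined for $\calE\in\calW$,
$|\sigma|<\varepsilon$, $\theta\in\R/2\pi\mathbb{Z}$, such that
$|\varrho|<1$, $\partial\varrho/\partial\sigma>0$,
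$\varrho(\calE,0,\theta)=0$ and
\begin{equation}
d^2\bigl(\calE,V_h+\varrho(\calE,\sigma,\theta)\,u_\theta\bigr)=s^2+\sigma^2\ .
\label{level}
\end{equation}
Moreover, there is a function $M(\calE,\lambda)$, analytic for
$\calE\in\calW$, $|\lambda|<\varepsilon^2$, whose derivative
$M'=\partial M/\partial\lambda$ we shall use below, such that
\begin{equation}
\frac12\int_0^{2\pi}\varrho(\calE,\sigma,\theta)^2\,d\theta=M(\calE,\sigma^2)\,,
\hskip 1cm
M'(\calE,0)=\frac{\pi}{\sqrt{\det\calA_h}}\ .
\label{area}
\end{equation}
\end{lemma}

\begin{proof}
Since $V_h$ is a critical point, Taylor's formula gives
\[
d^2(\calE,V_h+\rho u_\theta)=s^2+\rho^2q(\calE,\rho,\theta)\,,
\]
with $q$ analytic and $q(\calE,0,\theta)=u_\theta\cdot\calA_hu_\theta>0$.
Here $\rho$ may have either sign. For $\calE$ near $\calE_c$ and $|\rho|$
small, uniformly in $\theta$ by compactness, the map
$\rho\mapsto\sigma=\rho\sqrt q$ is analytic with positive derivative. Its
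inverse $\varrho$ is analytic in $(\calE,\sigma,\theta)$ by the implicit
function theorem, and has the properties in the first statement.

The pairs $(\rho,\theta)$ and $(-\rho,\theta+\pi)$ represent the same point,
so that they give the same value of $q$. Hence
\[
\varrho(\calE,-\sigma,\theta+\pi)=-\varrho(\calE,\sigma,\theta)\,,
\]
and the integral in \eqref{area} is an even analytic function of $\sigma$.
Its power series at $(\calE_c,0)$ contains only even powers of $\sigma$.
Replacing $\sigma^2$ with $\lambda$, and shrinking $\calW$ and $\varepsilon$,
we obtain $M$. Finally, from
$\varrho=\sigma\,(u_\theta\cdot\calA_hu_\theta)^{-1/2}+O(\sigma^2)$ we get
\[
M'(\calE,0)=\frac12\int_0^{2\pi}\frac{d\theta}{u_\theta\cdot\calA_hu_\theta}\ .
\]
This is the area of the ellipse $\{w:w\cdot\calA_hw\le1\}$, that is
$\pi/\sqrt{\det\calA_h}$.
\end{proof}

Next we compute $U$.

\begin{proposition}
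\label{p:split}
There exist a ball $\calW$ and analytic functions $F,B$ on $\calW$ such that
\begin{equation}
U=F-\frac{2\pi}{\sqrt{\det\calA_h}}\,|s|+B\,|s|^3\ .
\label{split}
\end{equation}
\end{proposition}

\begin{proof}
Fix $r\in(0,\varepsilon)$ and shrink $\calW$ so that $|s|<r$. By
\eqref{level}, $d=r$ on the boundary of
\[
\calD=\{V_h+\rho u_\theta:\ 0\le\rho\le\rho_*(\calE,\theta)\}\,,\qquad
\rho_*=\varrho\bigl(\calE,\sqrt{r^2-s^2},\theta\bigr)\,,
\]
and $\rho_*$ is analytic, with $0<\rho_*<1$. Taking $V_h$ as origin, with
$w=V-V_h\in[-\pi,\pi]^2$, we have
\begin{equation}
\int_{\T^2\setminus\calD}\frac{dV}{d}=
\int_{|w|\ge1}\frac{dw}{d(\calE,V_h+w)}
+\int_0^{2\pi}\!\!\int_{\rho_*}^1
\frac{\rho\,d\rho\,d\theta}{d(\calE,V_h+\rho u_\theta)}\ .
\label{outer}
\end{equation}
After the substitution $\rho=\rho_*+x(1-\rho_*)$, $x\in[0,1]$, both integrals
are over fixed compact sets, on which $d>0$ for $\calE=\calE_c$. Thus
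\eqref{outer} is an analytic function $F_0(\calE)$ near $\calE_c$.

In $\calD$ we substitute $\rho=\varrho(\calE,\sigma,\theta)$.
Differentiating \eqref{area} we find
$\int_0^{2\pi}\varrho\,\partial_\sigma\varrho\,d\theta
=2\sigma M'(\calE,\sigma^2)$. Therefore, with $t=\sqrt{s^2+\sigma^2}$,
\[
\int_{\calD}\frac{dV}{d}
=\int_0^{\sqrt{r^2-s^2}}
\frac{2\sigma M'(\calE,\sigma^2)}{\sqrt{s^2+\sigma^2}}\,d\sigma
=2\int_{|s|}^rM'(\calE,t^2-s^2)\,dt\ .
\]
The last integrand is analytic on the whole interval $0\le t\le r$, because
$|t^2-s^2|<\varepsilon^2$. Writing $\int_{|s|}^r=\int_0^r-\int_0^{|s|}$ and
putting $t=|s|x$ in the second integral we obtain
\[
U=F-2|s|\int_0^1M'\bigl(\calE,(x^2-1)s^2\bigr)\,dx\,,\qquad
F=F_0+2\int_0^rM'(\calE,t^2-s^2)\,dt\,,
\]
and $F$ is analytic. By \eqref{area},
$M'(\calE,\lambda)=\pi/\sqrt{\det\calA_h}+\lambda P(\calE,\lambda)$ with $P$
analytic. This gives \eqref{split}, with
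\[
B=2\int_0^1(1-x^2)\,P\bigl(\calE,(x^2-1)s^2\bigr)\,dx\ . \qedhere
\]
\end{proof}

We can now prove the theorem of Gronchi and Tardioli
\cite[Theorem 4.2]{GT13}.

\begin{theorem}
\label{t:main}
Let $\calE_c$ be a non-degenerate crossing configuration with one crossing
point. There is a neighborhood $\calW$ of $\calE_c$ in $\R^{10}$ with the
following property. For each Delaunay element $y\in\{L,G,Z,g,z\}$ there exist
two Lipschitz-continuous maps
$\bigl(\ov{\frac{\partial R}{\partial y}}\bigr)_h^\pm$ on $\calW$, equal to
$\ov{\frac{\partial R}{\partial y}}$ on $\calW^\pm$ respectively, such that
everywhere in $\calW$
\begin{equation}
\Bigl(\ov{\frac{\partial R}{\partial y}}\Bigr)_h^- -
\Bigl(\ov{\frac{\partial R}{\partial y}}\Bigr)_h^+
=\frac{\mu k^2}{\pi}\biggl[
\frac{\partial}{\partial y}\biggl(\frac1{\sqrt{\det\calA_h}}\biggr)\tilde d_h
+\frac1{\sqrt{\det\calA_h}}\,\frac{\partial\tilde d_h}{\partial y}\biggr]\,,
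\label{jump}
\end{equation}
where $\partial\tilde d_h/\partial y$ is given by \eqref{derdh}. In addition,
these maps are of class $C^1$.
\end{theorem}

\begin{proof}
On $\calW$ we define
\[
U^\pm=F\mp\frac{2\pi s}{\sqrt{\det\calA_h}}+B\,|s|^3\,,\hskip 1cm
\Bigl(\ov{\frac{\partial R}{\partial y}}\Bigr)_h^\pm=
\frac{\mu k^2}{4\pi^2}\,\frac{\partial U^\pm}{\partial y}\ .
\]
Since $x\mapsto|x|^3$ is of class $C^2$, so are $U^\pm$. Their derivatives
are then $C^1$, hence Lipschitz-continuous on a smaller ball. By
\eqref{split}, $U^\pm=U$ on the open set $\calW^\pm$, so that by \eqref{defU}
our maps equal $\ov{\frac{\partial R}{\partial y}}$ there. Finally,
$U^--U^+=4\pi s/\sqrt{\det\calA_h}$, and differentiation yields \eqref{jump}.
\end{proof}

\section{Some consequences}
\label{s:cons}

The following remarks are not needed for Theorem~\ref{t:main}.

\begin{remark}[Analytic continuation]
The conditions of Theorem~\ref{t:main} determine both maps on
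$\calW\setminus\Sigma$, so that these are the extensions constructed in
\cite{GT13}. If we require \eqref{jump} only on $\Sigma$ we can do better. By
\eqref{split}, on $\calW^\pm$ the function $U$ equals
\[
F\mp\frac{2\pi\,\tilde d_h}{\sqrt{\det\calA_h}}\pm B\,\tilde d_h^{\,3}\,,
\]
which is analytic in $\calW$. Thus each one-sided vector field in
\eqref{avereq} has an analytic Hamiltonian extension across $\Sigma$. The
difference of these two extensions satisfies \eqref{jump} up to a term
$O(\tilde d_h^{\,2})$.
\end{remark}

\begin{remark}[Evolution of the orbit distance]
We recall from \cite[Section 6]{GT13} how \eqref{jump} is applied. Consider a
continuous curve $Y(t)$ that passes from $\calW^\pm$ to $\calW^\mp$ and
solves \eqref{avereq} outside $\Sigma$, with $E'(t)$ of class $C^1$. By
\eqref{jump}, at the crossing time the jump of $\dot Y$ is a multiple of
$(\partial_g\tilde d_h,\partial_z\tilde d_h,
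-\partial_G\tilde d_h,-\partial_Z\tilde d_h)$. This vector is orthogonal to
$\nabla_Y\tilde d_h$, therefore $\tilde d_h$ is a $C^1$ function of time.
\end{remark}

\begin{remark}[Resonant terms]
Let $f(\calE,V)$ be analytic on $\calW\times\T^2$. In \eqref{area} we can
replace the area with
\[
\int_0^{2\pi}\!\!\int_0^{\varrho(\calE,\sigma,\theta)}
f(\calE,V_h+\rho u_\theta)\,\rho\,d\rho\,d\theta\ .
\]
The substitution $(\rho,\theta)\mapsto(-\rho,\theta+\pi)$ shows that this is
again even in $\sigma$, and the coefficient of $\sigma^2$ is
$\pi f(\calE,V_h)/\sqrt{\det\calA_h}$. Hence \eqref{split} holds for
$\int_{\T^2}(f/d)\,dV$, with $2\pi f(\calE,V_h)$ in place of $2\pi$. Taking
for $f$ the sine or cosine of a resonant combination of $\ell,\ell'$ we
obtain Lipschitz-continuous extensions for the derivatives studied in
\cite[Theorem 2]{MG18}, with the same jumps on $\Sigma$.
\end{remark}

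\begin{remark}[Double crossings]
Suppose that $\calE_c$ has two non-degenerate crossing points, labelled
$h=1,2$, and take disjoint closed discs $Q_h\subset\T^2$ centered at
$V_h(\calE_c)$. The integral of $1/d$ outside these discs is analytic. In
$Q_h$ we argue as in Proposition~\ref{p:split}, with $r$ small, replacing the
upper limit $1$ in \eqref{outer} with the distance from $V_h$ to
$\partial Q_h$ in the direction $u_\theta$, which is analytic in
$(\calE,\theta)$. Thus $U$ is an analytic function plus, for each $h$, two
singular terms of the form appearing in \eqref{split}.
\end{remark}

\section{Conclusions}

We have derived the extension theorem of \cite{GT13}, including the formula
for the difference of the extensions on a whole neighborhood, from the exact
identity \eqref{split}. The averaged perturbing function is analytic up to
the crossing set from either side, and its only non-analytic ingredient is
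$|\tilde d_h|$. As in \cite{GT13}, tangent crossings are excluded: there
$\calA_h$ is singular and Lemma~\ref{l:area} does not apply.

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
``Singularities of Differentiable Maps, Vol.~II,''
Birkh\"auser, 1988.

\bibitem{CJ89}
C. Chicone and M. Jacobs,
\emph{Bifurcation of critical periods for plane vector fields},
Trans. Amer. Math. Soc., \textbf{312} (1989), 433--486.

\bibitem{FGS22}
M. Fenucci, G.~F. Gronchi and M. Saillenfest,
\emph{Proper elements for resonant planet-crossing asteroids},
arXiv:2201.11392 (2022).

\bibitem{G02}
G.~F. Gronchi,
\emph{Generalized averaging principle and the secular evolution of planet
crossing orbits},
Cel. Mech. Dyn. Ast., \textbf{83} (2002), 97--120.

\bibitem{GM98}
G.~F. Gronchi and A. Milani,
\emph{Averaging on Earth-crossing orbits},
Cel. Mech. Dyn. Ast., \textbf{71} (1998), 109--136.

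\bibitem{GT13}
G.~F. Gronchi and C. Tardioli,
\emph{The evolution of the orbit distance in the double averaged restricted
3-body problem with crossing singularities},
Discrete Contin. Dyn. Syst. Ser. B, \textbf{18} (2013), 1323--1344;
arXiv:1206.2584.

\bibitem{GT07}
G.~F. Gronchi and G. Tommei,
\emph{On the uncertainty of the minimal distance between two confocal
Keplerian orbits},
Discrete Contin. Dyn. Syst. Ser. B, \textbf{7} (2007), 755--778.

\bibitem{Kellogg}
O.~D. Kellogg,
``Foundations of Potential Theory,''
Springer, 1929.

\bibitem{LZ74}
M.~L. Lidov and S.~L. Ziglin,
\emph{The analysis of restricted circular twice-averaged three body problem
in the case of close orbits},
Celestial Mechanics, \textbf{9} (1974), 151--173.

\bibitem{MG18}
S. Mar\`o and G.~F. Gronchi,
\emph{Long term dynamics for the restricted $N$-body problem with mean motion
resonances and crossing singularities},
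SIAM J. Appl. Dyn. Syst., \textbf{17} (2018); arXiv:1701.09106.

\bibitem{Zhou}
H. Zhou,
\emph{High-order regularization for singular and nearly singular Laplace and
Stokes layer potentials in two dimensions},
arXiv:2611.21991 (2026).

\end{thebibliography}
\end{document}
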